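# A short proof that three problems are hard for treewidth but easy for stable gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Cornelissen and van der Wegen showed that Minimum Maximum Outdegree, Undirected Flow with Lower Bounds and Capacitated Dominating Set are fixed-parameter tractable for stable gonality, although they are XNLP-complete for pathwidth. We give a short, elementary proof of the whole theorem. One algorithm solves all three problems, using only the pigeonhole principle and shortest paths. Hardness comes from one direct reduction, followed by a small gadget for each problem.

## 1. Introduction

### The theorem

We follow the conventions of [1]. Input graphs $G=(V,E)$ are simple and connected, and numbers are integers written in unary. We assume $|V|\ge2$ and write $n$ for the input length. In an orientation of an edge-weighted graph, $\operatorname{out}(v)$ is the total weight of the edges directed out of $v$.

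- **Minimum Maximum Outdegree (MMO).** Given weights $w:E\to\mathbb Z_{>0}$ and a bound $r$, is there an orientation with $\operatorname{out}(v)\le r$ for all $v$?
- **Undirected Flow with Lower Bounds (UFLB).** Given capacities $c(e)>0$, lower bounds $0\le\ell(e)\le c(e)$, vertices $s,t$ and a value $R$, does some orientation carry an integer $s$–$t$ flow $f$ of value $R$ with $\ell\le f\le c$?
- **Capacitated Dominating Set (CDS).** Given capacities $c:V\to\mathbb Z_{>0}$ and a budget $h$, is there a set $D\subseteq V$ with $|D|\le h$ such that every vertex outside $D$ can be served by a neighbour in $D$, with each $v\in D$ serving at most $c(v)$ vertices?

Put $w=c$ for UFLB and $w=1$ for CDS. A *refinement* $H$ of $G$ is obtained by replacing each edge $e$ by $w(e)$ parallel edges, and then repeatedly subdividing edges and adding leaves.

A *finite harmonic morphism* $\phi:H\to T$ to a tree is a graph homomorphism together with a positive integer index on each edge of $H$. It must satisfy the following condition at each vertex $x$: the indices of the edges at $x$ that map to a given tree edge at $\phi(x)$ have a sum $m(x)$ independent of that tree edge. The *degree* $k$ of $\phi$ is the sum of the indices over the preimage of any tree edge. It also equals the sum of $m(x)$ over the preimage of any node. The *stable gonality* of $G$ is the least possible degree. We need only the following immediate consequence.

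> **(F)** Every node and every edge of $T$ has at most $k$ preimages.

XNLP is the class of problems with parameter $p$ that can be solved nondeterministically in time $f(p)n^{O(1)}$ and space $f(p)\log n$ simultaneously, for some computable $f$. Hardness refers to parameterized logspace reductions.

**Theorem** ([1, Theorem 1.1]). *MMO, UFLB and CDS are*

1. *fixed-parameter tractable for stable gonality, given a refinement and a morphism realising it;*
2. *XNLP-complete for pathwidth and XNLP-hard for treewidth, given a decomposition realising the width.*

### Previous proofs

For part 1, the proof in [1] converts the morphism into a tree partition of a subdivision of $G$ and runs two different dynamic programs. Both sort the children of a node into types and solve integer programs with doubly exponentially many variables by Lenstra-type algorithms. UFLB needs a further chain of reductions. CDS needs a red–blue variant, three kinds of partial solution, and an alternating-path lemma that bounds differences between table entries. The dependence on $k$ stated for the orientation algorithm is quadruply exponential. A later algorithm for multicommodity flow on tree partitions [6] has a triply exponential bound. I know of no simpler proof of part 1.

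For part 2, the proof in [1] goes from counter machines to All-or-Nothing Flow, then to Target Outdegree Orientation, and then through further orientation problems. The result for CDS is due to Bodlaender, Groenland, Jacob, Jaffke and Lima [3], who continue this chain through the red–blue variant. Later hardness proofs [4, 5] also pass through All-or-Nothing Flow, and use Sidon sets. They yield XALP-completeness for treewidth and outerplanarity, which we do not treat. The recent paper [7] takes the hardness of Target Outdegree Orientation as its starting point.

### What is new

The contribution is the proof.

- All three problems are written as one zero-sum selection problem on the unchanged input graph. This gives one algorithm and one proof of membership in XNLP.
- The algorithm runs directly on $T$. It needs no integer programming solver, no types of children, no subdivision gadgets and no bound on differences between table entries.
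- Target Outdegree Orientation is proved hard directly, without counter machines, flows or Sidon sets.

The only external result needed is the XNLP-hardness of Chained Multicolored Clique. This is one of the basic complete problems of [2], the paper that also supplies the starting problem of [1]. If one also quotes the Steinitz lemma, the algorithm runs in time $2^{O(k^2\log k)}n^{O(1)}$, a bound I have not seen before.

Several ingredients are borrowed, and all of them are proved below. Section 3 is a bare-hands case of the augmentation method for $n$-fold integer programs [8, 9]. Testing equality with complementary weights is a standard device in W[1]-hardness proofs; compare [11, 12]. The three final gadgets adapt those of [11, 7] for MMO, [1] for UFLB and [3] for CDS.

## 2. One problem instead of three

An *item* is a finite nonempty set of integer vectors, called its *options*, each with a nonnegative integer cost. A *selection* from a family of items chooses one option from each item. Its *sum* and its *cost* are the totals over the chosen options.

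We work in $\mathbb Z^V$ and write $\mathbf v$ for the unit vector of the vertex $v$. Each vertex and each edge of $G$ owns one *main item* and possibly some *slack items*, as follows.

| Problem | Owner | Main item | Slack items |
|---|---|---|---|
| MMO | $e=uv$ | $\{w(e)\mathbf u,\ w(e)\mathbf v\}$ | none |
| | $v$ | $\{0\}$ | $r$ copies of $\{0,-\mathbf v\}$ |
| UFLB | $e=uv$ | $\{\ell(e)(\mathbf u-\mathbf v),\ -c(e)(\mathbf u-\mathbf v)\}$ | $c(e)-\ell(e)$ copies of $\{0,\mathbf u-\mathbf v\}$ |
| | $v$ | $\{-b_v\mathbf v\}$ | none |
| CDS | $e=uv$ | $\{0,\ \mathbf u+2\mathbf v,\ 2\mathbf u+\mathbf v\}$ | none |
| | $v$ | $\{-\mathbf v,\ -2c(v)\mathbf v\}$ | $c(v)$ copies of $\{0,2\mathbf v\}$ |

Here $b_s=R$, $b_t=-R$, and $b_v=0$ otherwise. The CDS option $-2c(v)\mathbf v$ costs $1$. All other options cost $0$.

**Lemma 1.** *An instance is positive if and only if its items have a zero-sum selection, of cost at most $h$ in the case of CDS. In any selection, the items of an edge $e$ together contribute at most $2w(e)$ in absolute value to each coordinate.*

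*Proof.* For MMO, each edge chooses its tail. The slack items of $v$ can cancel $\operatorname{out}(v)$ exactly when $\operatorname{out}(v)\le r$.

For UFLB, the possible sums of the items of $e=uv$ are the vectors $x(\mathbf u-\mathbf v)$ with $x\in\mathbb Z$ and $\ell(e)\le|x|\le c(e)$. Read $x$ as the signed flow from $u$ to $v$. The total is zero exactly when every vertex $v$ has net outflow $b_v$.

For CDS, read $\mathbf u+2\mathbf v$ as "$v$ serves $u$". Given a zero-sum selection, let $D$ consist of the vertices that choose their option of cost $1$. If $v\notin D$, the positive contributions to coordinate $v$ total $1$. So $v$ is served exactly once and serves nobody. In particular, all servers lie in $D$. If $v\in D$, the positive contributions total $2c(v)$, so $v$ serves at most $c(v)$ vertices. Conversely, a CDS solution determines the main options, and the slack items fill the unused capacity of the vertices of $D$.

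The second assertion is clear from these descriptions. ∎

**Membership in XNLP.** Scan the given path decomposition, of width $p$. At the first bag containing a vertex, or both ends of an edge, guess the options of its items one at a time. Store only the total cost and the running sums in the coordinates of the current bag. Check that each coordinate is zero after the last bag containing its vertex, and for CDS check the budget at the end. All numbers are polynomially bounded, so this takes polynomial time and $O(p\log n)$ space.

## 3. Selection in bounded dimension

In this section $d,\Delta\ge1$, and intervals consist of integers.

**Lemma 2.** *Every finite zero-sum family of vectors in $[-\Delta,\Delta]^d$ can be partitioned into zero-sum blocks of size at most $L(d,\Delta)=(2\Delta)^{2^d-1}$.*

*Proof.* Let $d=1$. Order the terms greedily: append a negative term if the current partial sum is positive, and a nonnegative term otherwise. This is always possible because the total is zero. All partial sums lie in $[1-\Delta,\Delta]$. If there are more than $2\Delta$ terms, two of the first $2\Delta+1$ partial sums therefore coincide. The terms between them form a nonempty zero-sum block of size at most $2\Delta$. Remove it and repeat.

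For $d>1$, apply this to the first coordinate. The sums of the resulting blocks form a zero-sum family in $\{0\}\times[-2\Delta^2,2\Delta^2]^{d-1}$. Partition that family by induction. This gives blocks of at most $2\Delta\cdot L(d-1,2\Delta^2)=L(d,\Delta)$ original vectors. ∎

**Lemma 3.** *Suppose we are given items with options in $[-\Delta,\Delta]^d$ and a target $b\in\mathbb Z^d$, of total unary size $n$. Put $L=L(d,2\Delta)$. In time $(\Delta L)^{O(d)}n^{O(1)}$ we can find a cheapest selection with sum $b$, or decide that none exists.*

*Proof.* We use local search.

*Starting.* Take any selection, with sum $b_0$, and let $M$ be one more than the sum of all costs. Write $b-b_0$ as a sum of $\|b-b_0\|_1$ signed unit vectors. For each of these vectors $u$, add an item with options $u$ at cost $M$ and $0$ at cost $0$. We now know a selection with sum $b$ and cost $O(n^2)$. The selections of cost less than $M$ correspond exactly to those of the original family. So it suffices to solve the enlarged instance.

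*A small improvement exists.* Let $x=(x_1,\dots,x_m)$ be the current selection, and suppose that $x^*$ is a cheaper one, also with sum $b$. By Lemma 2, the differences $x_i^*-x_i$ split into zero-sum blocks of size at most $L$. On some block, $x^*$ is cheaper than $x$. Switching to $x^*$ on that block keeps the sum, lowers the cost, and changes at most $L$ items.

*Finding an improvement.* Form a digraph on the pairs $(i,z)$ with $0\le i\le m$ and $z\in[-2\Delta L,2\Delta L]^d$. For each option $y$ of item $i$, include the arcs
$$(i-1,z)\longrightarrow(i,\ z+y-x_i),$$
with length equal to the cost of $y$. Every path from $(0,0)$ to $(m,0)$ is a selection with sum $b$. Every selection with sum $b$ that differs from $x$ in at most $L$ items is such a path. So a shortest path improves on $x$ unless $x$ is optimal.

Costs are nonnegative integers, so there are $O(n^2)$ rounds. ∎

## 4. The algorithm for stable gonality

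Let $\phi:H\to T$ have degree $k$, and root $T$ anywhere. The *route* of an edge $uv$ of $G$ is the path in $T$ from $\phi(u)$ to $\phi(v)$. For a node $i$, define:

- $X_i$, the vertices of $G$ mapped to $i$;
- $V_i$, the vertices of $G$ mapped into the subtree rooted at $i$;
- $E_i$, the edges of $G$ with exactly one end in $V_i$;
- $P_i$, the edges of $G$ whose route has $i$ as an interior node.

Each edge $e$ of $G$ gives $w(e)$ paths in $H$, and all these paths are edge-disjoint and internally vertex-disjoint. The image of each path is a walk in a tree, so it covers the route of $e$. The routes of the edges in $E_i$ all use the tree edge from $i$ to its parent. Hence (F) gives
$$|X_i|\le k,\qquad |P_i|\le k,\qquad w(E_i)\le k. \tag{1}$$
Let $B_i$ consist of $X_i$ and the ends of the edges in $E_i\cup P_i$. Then $|B_i|\le5k$.

*Place* each vertex $v$, with its items, at $\phi(v)$. Place each edge $uv$, with its items, at the deeper of $\phi(u)$ and $\phi(v)$, breaking ties arbitrarily. An edge placed at $i$ either lies inside $X_i$ or belongs to $E_i$. So all options of the items placed at $i$ are supported on $B_i$. Since $G$ is simple, at most $k+\binom k2+k\le2k^2$ main items are placed at $i$.

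For a node $j$ with parent $i$, let $Q_j$ be the set of vectors in $[-2k,2k]^V$ that are supported on $B_j\cap B_i$. For the root, let $Q_{\rm root}=\{0\}$.

**Lemma 4.** *Fix a zero-sum selection, and let $\sigma_j$ be its sum over the items placed in the subtree rooted at $j$. Then $\sigma_j\in Q_j$.*

*Proof.* This is clear for the root. Let $j$ have parent $i$, and suppose that $\sigma_j(v)\ne0$.

- If $v\notin V_j$, then $\sigma_j(v)$ is contributed by edges $uv$ placed at a node $\phi(u)$ inside the subtree. In particular, $\phi(u)\ne i$.
- If $v\in V_j$, then, as the total is zero, $-\sigma_j(v)$ is contributed by edges $uv$ placed at a node $\phi(u)$ outside the subtree. This node is at least as deep as $\phi(v)$, so again $\phi(u)\ne i$.

In both cases these edges belong to $E_j$, and there is at least one of them. Thus $v\in B_j$, and $|\sigma_j(v)|\le2w(E_j)\le2k$ by Lemma 1. The route of such an edge $uv$ contains $i$, and $\phi(u)\ne i$. So either $v\in X_i$ or $uv\in P_i$, and hence $v\in B_i$. ∎

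**Proof of part 1 of the Theorem.** Working upwards in $T$, we replace each subtree by a single item $F_i$. The *local items* at $i$ are the items placed at $i$, together with the items $F_j$ of the children $j$ of $i$. Define $F_i$ as follows.

> The options of $F_i$ are the vectors $a\in Q_i$ that are sums of selections from the local items. The cost of $a$ is the least cost of such a selection.

If there is no such vector, reject.

By induction, each option of $F_i$ is realised, at its stated cost, by a selection from the original items placed in the subtree of $i$. Conversely, fix any zero-sum selection. By Lemma 4 and induction, $\sigma_i$ is an option of $F_i$, and it costs no more than the fixed selection spends in that subtree. So the algorithm rejects exactly when no zero-sum selection exists. Otherwise $F_{\rm root}$ gives the least cost of one. By Lemma 1, this decides the instance.

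To compute $F_i$, try each of the at most $(4k+1)^{5k}$ vectors $a\in Q_i$, and each of the at most $3^{2k^2}$ selections from the main items placed at $i$. The remaining local items are slack items and items $F_j$. Their options are supported on $B_i$ and have entries in $[-2k,2k]$. Apply Lemma 3 to them, with $d=5k$, $\Delta=2k$, and target $a$ minus the sum of the chosen main options. All costs are at most $|V|$, so each call has unary size $k^{O(k)}n^{O(1)}$. The total time is $f(k)n^{O(1)}$ for a computable $f$. ∎

The following two remarks are not needed for the Theorem.

**Running time.** The Steinitz lemma [10] states that, for any norm on $\mathbb R^d$, a zero-sum family of vectors of norm at most $\Delta$ can be ordered so that all partial sums have norm at most $d\Delta$. As in [9], the pigeonhole step of Lemma 2 then allows $L(d,\Delta)=(2d\Delta+1)^d$. With this value, the same algorithm takes time $2^{O(k^2\log k)}n^{O(1)}$.

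**Tree partitions.** The algorithm uses only a map $V\to V(T)$ satisfying (1). A tree partition of breadth $k$ in the sense of [1] is such a map. So is a tree partition of width $k$ of an unweighted graph, with $k^2$ in place of $k$. Hence [1, Theorem 1.2] follows as well.

## 5. Hardness

In **Chained Multicolored Clique** we are given a graph $\Gamma$ whose vertices are partitioned into layers $1,\dots,q$ and coloured with $\kappa$ colours. Edges join vertices in equal or consecutive layers. A *class* is the set of vertices with a given layer and colour. The question is whether one can choose a vertex from each class so that any two chosen vertices in equal or consecutive layers are adjacent. This problem is XNLP-complete with parameter $\kappa$ [2].

In **Target Outdegree Orientation (TOO)** we are given a weighted graph and targets $\tau_v\ge0$. We ask for an orientation with $\operatorname{out}(v)=\tau_v$ for all $v$. Call the instance *balanced* if $\sum_v\tau_v=w(E)$.

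All constructions below produce polynomially bounded numbers and can be written out using a constant number of counters. They therefore run in logarithmic space.

### The main reduction

**Lemma 5.** *Balanced TOO is XNLP-hard, parameterized by the width of a given path decomposition.*

*Proof.* Number the vertices of $\Gamma$ as $1,\dots,N-1$. We may assume $\kappa,q\ge2$, by adding dummy classes whose vertices have all permitted edges.

A *constraint* is an unordered pair of distinct classes in equal or consecutive layers. Its *candidates* are the edges of $\Gamma$ between these two classes. We may assume that each constraint $C$ has $m_C\ge1$ candidates, since otherwise the answer is no. Two distinct constraints are *linked* if they share a class. The instance is positive exactly when we can pick one candidate for each constraint so that the picks of linked constraints agree in their shared class.

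Let $W_C>0$ be $N$ times the number of constraints linked to $C$. Build a simple connected graph with the following vertices:

- a *selector* $s_C$ with target $(m_C-1)W_C$, for each constraint $C$;
- a vertex $o$ with target $W_C$, for each candidate $o$ of $C$;
- a *checker* $z_{CC'}$ with target $N$, for each ordered pair $(C,C')$ of linked constraints.

Join each candidate $o$ of $C$ to $s_C$ by an edge of weight $W_C$. For each $C'$ linked to $C$, let $a$ be the end of $o$ in the shared class. Join $o$ to $z_{CC'}$ with weight $a$, and to $z_{C'C}$ with weight $N-a$. The weights and the targets both total $\sum_C2m_CW_C$, so the instance is balanced.

The checker edges at $o$ have total weight $W_C$. So $o$ can meet its target in exactly two ways. Either its only outgoing edge is the selector edge, in which case we call $o$ *picked*, or its outgoing edges are precisely its checker edges. Given this, $s_C$ meets its target if and only if exactly one candidate of $C$ is picked. The outgoing edges of $z_{CC'}$ then lead to the picks of $C$ and $C'$. If these have ends $a$ and $a'$ in the shared class, then
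$$\operatorname{out}(z_{CC'})=a+(N-a').$$
This equals $N$ if and only if $a=a'$. So the two instances are equivalent.

For the path decomposition, define the *level* of a checker to be the layer of its shared class. The level of $s_C$, and of the candidates of $C$, is the smallest layer occurring in $C$. Let $Z_i$ be the set of selectors and checkers of levels $i$ and $i+1$. Each class lies in fewer than $3\kappa$ constraints, so $|Z_i|=O(\kappa^3)$. For $i=1,\dots,q$ in turn, list the bags $Z_i\cup\{o\}$ for all candidates $o$ of level $i$. All neighbours of such an $o$ lie in $Z_i$, so this is a path decomposition. ∎

### The three gadgets

Take a balanced instance $(G,w,\tau)$. Every orientation satisfies $\sum_v\operatorname{out}(v)=w(E)$. So an orientation is a solution as soon as $\operatorname{out}(v)\le\tau_v$ for all $v$.

**MMO.** Choose $r>\max_v\tau_v$. Add a triangle with edges of weight $r$, and join one of its vertices $z$ to every $v\in V$ with weight $r-\tau_v$.

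In a feasible orientation, each triangle vertex is the tail of at most one triangle edge, hence of exactly one. So every edge $vz$ with $v\in V$ leaves $v$. The remaining condition is precisely $\operatorname{out}(v)\le\tau_v$ within $G$. Adding the triangle to all bags increases the width by $3$.

**UFLB.** Put $\ell=c=w$ on $E$, and let $\deg(v)$ be the weighted degree of $v$ in $G$. Add vertices $s$ and $t$, joined to every $v\in V$ by edges with lower bound $0$ and capacities
$$c(sv)=2\tau_v+1,\qquad c(vt)=\deg(v)+1.$$
Let $R=2w(E)+|V|$. This is the total capacity at $s$, and also at $t$. So a flow has value $R$ exactly when it saturates all new edges, away from $s$ and towards $t$. With $\operatorname{out}$ taken within $G$, conservation at $v$ then reads
$$2\tau_v+1+\bigl(\deg(v)-\operatorname{out}(v)\bigr)=\operatorname{out}(v)+\deg(v)+1,$$
that is, $\operatorname{out}(v)=\tau_v$. Adding $s$ and $t$ to all bags increases the width by $2$.

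**CDS.** Start with $V$ and no edges. Give each $v\in V$ capacity $\tau_v+1$ and a pendant leaf. For each edge $e=uv$ of $G$, add a triangle $e_u,e_v,e_*$. For each end $x$ of $e$, add $w(e)$ *clients* adjacent to $x$ and $e_x$, and give $e_x$ capacity $w(e)+2$. All other capacities are $1$. The budget is $|V|+|E|$.

Given a solution of TOO, let $D$ consist of $V$ and the vertex $e_v$ for each edge $e$ directed towards $v$. The vertex $e_v$ serves its clients and the rest of its triangle. Each $u\in V$ serves its leaf and the $\tau_u$ remaining clients adjacent to it.

Conversely, let $D$ be a solution of CDS. The closed neighbourhoods of the leaves and of the vertices $e_*$ are $|V|+|E|$ disjoint sets. So $D$ has exactly one vertex in each of them and contains no client. Every edge $e$ therefore has an end $u$ with $e_u\notin D$. Direct $e$ out of such an end $u$. The $w(e)$ clients between $u$ and $e_u$ must be served by $u$. If $u\in D$, its leaf is outside $D$ and must also be served by $u$. Hence $\operatorname{out}(u)\le\tau_u$ for all $u$.

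For the decomposition, take for each edge $e$ a bag containing both its ends. Insert consecutive copies of that bag, each enlarged by the triangle of $e$ and one client. Treat the leaves likewise. The width increases by at most $4$.

### Making the decomposition optimal

Each instance constructed above comes with a path decomposition of some width $p=O(\kappa^3)$. The Theorem asks for a decomposition that realises the width exactly. Add a clique $K$ on $p+1$ new vertices, and one edge $xy$ from a vertex $x\in V$ in the last bag to some $y\in K$. Append the bags $\{x,y\}$ and $K$. The pathwidth and the treewidth are now both exactly $p$. The answer is preserved as follows.

- For MMO, give the new edges weight $1$, and choose $r>p$ in the gadget. The vertices of $K$ can then be the tails of all new edges.
- For UFLB, give the new edges $\ell=0$ and $c=1$. By conservation, the bridge $xy$ carries no flow.
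- For CDS, give the vertices of $K$ capacity $p$ and raise the budget by one. One vertex of $K$ can serve the others. In the converse argument, $K$ is one more disjoint closed neighbourhood.

So all three problems are XNLP-hard for pathwidth and for treewidth, given an optimal decomposition. Together with the membership proof in Section 2, this proves part 2 of the Theorem. ∎
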